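\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cR}{\mathcal{R}}

\title{Narrow cutsets in truncated Boolean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose $1 \le m \le l \le n-m$. A cutset between levels $m$ and $l$ of the Boolean lattice is a family of sets in these levels that meets every saturated chain from level $m$ to level $l$. In 1998, Bajnok conjectured an exact formula for the minimum width of such a cutset when $n$ is large in terms of $m$. We prove this formula for every $l < n-m$. For $l = n-m$ we disprove it for every $m \ge 2$: the minimum width is $\binom{n}{m} - (2+o(1))\binom{n}{m-1}$ rather than $\binom{n}{m} - \binom{n}{m-1}$. For large $n$ and every $l$, we also determine exactly how few sets per level a cutset can use, which answers a question of Bajnok and Shahriari. The lower bounds rest on a form of the Kruskal--Katona theorem for families whose size is a polynomial in $n$.
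\end{abstract}

\section{Introduction} \label{sec:intro}

\paragraph{Background.} A cutset of a finite poset is a subset that meets every maximal chain. Cutsets of the Boolean lattice have been studied since the 1980s; see, for instance, \cite{nowakowski,fgk,griggs_kleitman}. Each level is a cutset, and so the problem of finding economical cutsets becomes interesting only after the extreme levels are removed.

Write $[n] = \{1, \dots, n\}$. For $1 \le m \le l \le n-m$, the \emph{truncated Boolean lattice} is
\[
\cB_n(m,l) = \{X \subseteq [n] : m \le |X| \le l\},
\]
ordered by inclusion. Its maximal chains have the form $X_m \subset X_{m+1} \subset \dots \subset X_l$ with $|X_k| = k$. The \emph{width} of a family is the size of its largest antichain. By Dilworth's theorem \cite{dilworth}, this is also the least number of chains that cover the family. Here are two ways to ask how thin a cutset can be.

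\begin{question} \label{ques:width}
What is the minimum width $h_n(m,l)$ of a cutset of $\cB_n(m,l)$?
\end{question}

\begin{question} \label{ques:level}
What is the least integer $g_n(m,l)$ such that some cutset of $\cB_n(m,l)$ has at most $g_n(m,l)$ sets of each size?
\end{question}

Question~\ref{ques:width} asks for the least number of chains needed to block all maximal chains. Since levels are antichains, we have $g_n(m,l) \le h_n(m,l)$. For the lattice with only its top and bottom removed, it is known that $h_n(1,n-1) = n-1$ (see \cite{bs_long}).

Question~\ref{ques:level} is due to Bajnok and Shahriari \cite{bs_uniform}. They asked for exactly that many sets of each size, which is equivalent because sets can always be added to a cutset. They used the Kruskal--Katona theorem to characterize the possible level sizes of a cutset (see also Haines and Shahriari \cite{haines_shahriari}), and found $g_n(m,l)$ for $l \le m+2$.

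\paragraph{The conjecture.} Let $[x^m]$ denote the coefficient of $x^m$ in a power series. For $c \ge 1$, put
\[
W_n(m,c) = \sum_{j \ge 0} \biggl( \binom{n}{m-jc} - \binom{n}{m-jc-1} \biggr) = [x^m]\, (1+x)^n \frac{1-x}{1-x^c}.
\]
Note that $W_n(m,c) = \binom{n}{m} - \binom{n}{m-1}$ whenever $c > m$. Bajnok \cite{bajnok} proposed the following answer to Question~\ref{ques:width}.

\begin{conjecture} \label{conj:bajnok}
If $n$ is sufficiently large in terms of $m$ and $m \le l \le n-m$, then $h_n(m,l) = W_n(m,l-m+1)$.
\end{conjecture}

He established the conjecture for $l \le m+2$, and proved the upper bound for $l \ge 2m$.

\paragraph{Main result.} We settle Conjecture~\ref{conj:bajnok}, and answer Question~\ref{ques:level} for large $n$. The outcome depends on whether the truncation is symmetric.

\begin{theorem} \label{thm:main}
For every $m \ge 1$ there is $n_0(m)$ such that the following holds for all $n \ge n_0(m)$.
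\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item \label{main_asym} If $m \le l < n-m$, then $g_n(m,l) = h_n(m,l) = W_n(m,l-m+1)$.
\item \label{main_sym} If $l = n-m$, then $g_n(m,l) = \binom{n-1}{m} - \binom{n-1}{m-1}$.
\end{enumerate}
\end{theorem}

So the conjecture is true for all values of $l$ except possibly the last one. At the last value it fails as soon as $m \ge 2$, and the next theorem gives the correct second-order term.

\begin{theorem} \label{thm:sym}
For every fixed $m \ge 2$,
\[
h_n(m,n-m) = \binom{n}{m} - 2\binom{n}{m-1} + O\bigl(n^{m-2+1/m}\bigr).
\]
\end{theorem}

Throughout, asymptotic notation refers to $n \to \infty$. Implied constants may depend on $m$ and on any fixed polynomials under discussion, but not on $l$.

\paragraph{Proof overview.} For the lower bounds we follow \cite{bs_uniform,haines_shahriari} in applying the Kruskal--Katona theorem one level at a time. The difficulty is to solve the resulting recursion, since each step calls for a new cascade expansion. We avoid these expansions by showing that, for families whose size is a polynomial in $n$, taking the upper shadow gains at least as much as summing that polynomial over $n$, up to an additive constant. The recursion then becomes a linear relation between power series. A surplus of a single set at level $m$ grows by a factor of order $n$ in each step, which absorbs the additive errors.

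For the matching upper bound, we read a set as the input to a queue of bounded capacity, and use the final length of the queue to decide at which level to cut. In the symmetric case we can do better by cutting some chains near the bottom and the others near the top.

\paragraph{Paper organization.} Section~\ref{sec:shadow} contains the facts about shadows that we need. We prove Theorem~\ref{thm:main}\ref{main_asym} in Section~\ref{sec:asym}, and Theorem~\ref{thm:main}\ref{main_sym} and Theorem~\ref{thm:sym} in Section~\ref{sec:sym}. Section~\ref{sec:remark} gives a small example and two remaining questions.

\section{Shadow preliminaries} \label{sec:shadow}

The \emph{upper shadow} $\nabla \cF$ of a family $\cF \subseteq \binom{[n]}{k}$ consists of the $(k+1)$-subsets of $[n]$ that contain a member of $\cF$. In the \emph{lexicographic order} on $\binom{[n]}{k}$, the set $X$ precedes $Y$ if $\min(X \triangle Y) \in X$. For $0 \le t \le \binom{n}{k}$, let $\nabla_{n,k}(t)$ be the size of the upper shadow of the first $t$ sets in this order. This is a nondecreasing function of $t$. After taking complements, the Kruskal--Katona theorem \cite{kruskal,katona} reads as follows.

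\begin{theorem} \label{thm:kk}
Every $\cF \subseteq \binom{[n]}{k}$ satisfies $|\nabla \cF| \ge \nabla_{n,k}(|\cF|)$.
\end{theorem}

We use three standard properties of this function.

\begin{proposition} \label{prop:basic}
Suppose $1 \le k < n$. Then
\begin{align}
\nabla_{n,k}(t) &= \nabla_{n-1,k-1}(t) && \text{for } 0 \le t \le \tbinom{n-1}{k-1}, \label{eq:inside} \\
\nabla_{n,k}\Bigl( \tbinom{n-1}{k-1} + t \Bigr) &= \tbinom{n-1}{k} + \nabla_{n-1,k}(t) && \text{for } 0 \le t \le \tbinom{n-1}{k}, \label{eq:beyond} \\
\nabla_{n,k}(t) \big/ \tbinom{n}{k+1} &\ge t \big/ \tbinom{n}{k} && \text{for } 0 \le t \le \tbinom{n}{k}. \label{eq:lym}
\end{align}
\end{proposition}

\begin{proof}
The first $\binom{n-1}{k-1}$ sets are those containing $1$, and their upper shadow consists of all $(k+1)$-sets containing $1$. This gives \eqref{eq:inside} and \eqref{eq:beyond}. Counting the inclusions between a family and its upper shadow gives $(k+1)\nabla_{n,k}(t) \ge (n-k)t$, which is \eqref{eq:lym}.
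\end{proof}

An \emph{integer-valued polynomial} is an integer combination of the polynomials $\binom{n}{0}, \binom{n}{1}, \dots$ in $n$. The next lemma is the main tool for our lower bounds. It is in the spirit of the representations of Hilbert polynomials due to Macaulay and Gotzmann (see \cite{gotzmann}), but it does not require the polynomial to have such a representation.

\begin{lemma} \label{lem:sum}
Fix $k \ge 1$ and an integer-valued polynomial $Q$ of degree at most $k$. Suppose that $P(n) = Q(n+1) - Q(n)$ is nonnegative for all large $n$. Then
\[
\nabla_{n,k}\bigl(P(n)\bigr) \ge Q(n) - O(1).
\]
\end{lemma}

\begin{proof}
Since $\deg P < k$, the left-hand side is defined for large $n$. Let $a$ be the coefficient of $\binom{n}{k}$ in $Q$. It is also the coefficient of $\binom{n}{k-1}$ in $P$, so it is a nonnegative integer. We use induction on $k$ and, for fixed $k$, on $a$.

Suppose $a = 0$. If $k = 1$, then $Q$ is constant and there is nothing to prove. If $k \ge 2$, then $P(n) \le \binom{n-1}{k-1}$ for large $n$. The result follows from \eqref{eq:inside} and the induction hypothesis for $k-1$ and the polynomial $Q(n+1)$.

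Now suppose $a \ge 1$, and put
\[
Q_1(n) = Q(n+1) - \binom{n}{k}, \qquad P_1(n) = Q_1(n+1) - Q_1(n) = P(n+1) - \binom{n}{k-1}.
\]
The coefficient of $\binom{n}{k}$ in $Q_1$ is $a-1$. If $P_1(n) \ge 0$ for all large $n$, then \eqref{eq:beyond} and the induction hypothesis give
\[
\nabla_{n+1,k}\bigl(P(n+1)\bigr) = \binom{n}{k} + \nabla_{n,k}\bigl(P_1(n)\bigr) \ge \binom{n}{k} + Q_1(n) - O(1) = Q(n+1) - O(1).
\]

Otherwise $P_1$ has a negative leading coefficient. As $a-1 \ge 0$, its degree $d$ satisfies $0 \le d \le k-2$. Thus $M = -P_1(n)$ and $-Q_1(n)$ are positive for large $n$, and have orders $n^d$ and $n^{d+1}$ respectively. The first $P(n+1)$ members of $\binom{[n+1]}{k}$ are all the $k$-sets containing $1$ except the last $M$, which we call \emph{missing}. Let $s$ be the least positive integer with $\binom{s}{k-1} \ge M$, and let $S$ consist of the $s$ largest elements of $[n+1]$. Then $s = o(n)$, and every missing set lies inside $\{1\} \cup S$.

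Consider a $(k+1)$-set $Y$ that contains $1$ and is not in the upper shadow. All of its $k$-subsets containing $1$ are missing, and they cover $Y$ because $k \ge 2$. So $Y$ is obtained from a missing set by adding an element of $S$. There are at most $Ms = o(n^{d+1})$ such sets $Y$. Hence, for large $n$,
\[
\nabla_{n+1,k}\bigl(P(n+1)\bigr) \ge \binom{n}{k} - o(n^{d+1}) \ge \binom{n}{k} + Q_1(n) = Q(n+1). \qedhere
\]
\end{proof}

\section{The minimum width for \texorpdfstring{$l < n-m$}{l < n-m}} \label{sec:asym}

Write $c = l-m+1$ for the number of levels. Since $g_n(m,l) \le h_n(m,l)$, Theorem~\ref{thm:main}\ref{main_asym} follows from two estimates:
\begin{itemize}
\item the upper bound $h_n(m,l) \le W_n(m,c)$, which does not need $n$ to be large;
\item the lower bound $g_n(m,l) \ge W_n(m,c)$, which we derive from Lemma~\ref{lem:sum}.
\end{itemize}

\subsection{The upper bound}

\begin{proposition} \label{prop:upper}
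If $1 \le m \le l \le n-m$, then $h_n(m,l) \le W_n(m,l-m+1)$.
\end{proposition}

If $c = 1$, the whole level is a cutset of width $\binom{n}{m} = W_n(m,1)$. So assume $c \ge 2$.

Given $X \subseteq [n]$, run a counter with values in $\{0, \dots, c-1\}$ for $n$ steps. At step $i$, its current value $v$ is replaced by
\[
\min\{v+1, c-1\} \quad \text{if } i \in X, \qquad\qquad \max\{v-1, 0\} \quad \text{if } i \notin X.
\]
Let $\varphi_n(X)$ be the final value when the initial value is $0$. Both updates are nondecreasing in $v$, and the first is at least as large as the second. Therefore $X \subseteq Y$ implies $\varphi_n(X) \le \varphi_n(Y)$. Define
\[
\cC = \bigl\{ X \subseteq [n] : |X| = m + \varphi_n(X) \bigr\} \subseteq \cB_n(m,l).
\]

This family is a cutset. Indeed, along a maximal chain $X_m \subset \dots \subset X_l$, the integer $k - m - \varphi_n(X_k)$ is nonpositive at $k = m$, is nonnegative at $k = l$, and increases by at most $1$ in each step. So it vanishes for some $k$.

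Call a chain $Y_0 \subset \dots \subset Y_r$ \emph{good} if $|Y_i| = |Y_0| + i$ and $\varphi_n(Y_i) = i$ for all $i$. The next claim adapts the inductive chain decomposition of de Bruijn, Tengbergen and Kruyswijk \cite{btk}.

\begin{claim} \label{claim:chains}
For every $n \ge 0$, the subsets of $[n]$ can be partitioned into good chains.
\end{claim}

\begin{proof}
This is clear for $n = 0$. Let $Y_0 \subset \dots \subset Y_r$ be a chain in the partition for $n$, and write $Y_i^+ = Y_i \cup \{n+1\}$. Then $\varphi_{n+1}(Y_i) = \max\{i-1,0\}$ and $\varphi_{n+1}(Y_i^+) = \min\{i+1,c-1\}$.
\begin{itemize}
\item If $r < c-1$, take $Y_0 \subset Y_0^+ \subset \dots \subset Y_r^+$ and $Y_1 \subset \dots \subset Y_r$, omitting the latter if $r = 0$.
\item If $r = c-1$, take $Y_0 \subset Y_0^+ \subset \dots \subset Y_{r-1}^+$ and $Y_1 \subset \dots \subset Y_r \subset Y_r^+$.
\end{itemize}
In both cases the new chains are good for $\varphi_{n+1}$, and they partition the sets $Y_i$ and $Y_i^+$.
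\end{proof}

The quantity $|X| - \varphi_n(X)$ is constant on a good chain. So $\cC$ is the union of those chains in the partition that start at level $m$. There is one such chain for each $m$-set $X$ with $\varphi_n(X) = 0$, and the following claim finishes the proof of Proposition~\ref{prop:upper}.

\begin{claim} \label{claim:count}
Exactly $W_n(m,c)$ sets $X \in \binom{[n]}{m}$ satisfy $\varphi_n(X) = 0$.
\end{claim}

\begin{proof}
We first show that, when $|X| \le m$, the final value of the counter does not depend on the initial value. Consider the run that starts at $c-1$. If it never took the value $0$, then every step with $i \notin X$ would lower it by $1$, and its final value would be at most
\[
c - 1 + m - (n-m) = l + m - n \le 0,
\]
a contradiction. So this run takes the value $0$ at some time. It dominates every other run on $X$, and hence all runs agree from that time on.

Give weight $x^{u+|X|}$ to the run on $X$ with initial value $u$. By induction on $n$, the runs that end at $v$ have total weight $(1+x)^n x^v$. For $v = 0$, for $0 < v < c-1$ and for $v = c-1$, the induction step amounts to the respective identities
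\[
x^0 + x^1 = (1+x)x^0, \qquad x \cdot x^{v-1} + x^{v+1} = (1+x)x^v, \qquad x\,(x^{c-2} + x^{c-1}) = (1+x)x^{c-1}.
\]
Taking $v = 0$ and using the first paragraph, we obtain
\[
(1 + x + \dots + x^{c-1}) \sum_{X :\, \varphi_n(X) = 0} x^{|X|} \equiv (1+x)^n \pmod{x^{m+1}}.
\]
Multiply by $\frac{1-x}{1-x^c}$ and compare the coefficients of $x^m$.
\end{proof}

\subsection{The lower bound}

Let $\cC \subseteq \cB_n(m,l)$ have at most $w$ sets of each size, where $0 \le w \le \binom{n}{m}$. Let $\cR_k(\cC)$ be the family of $k$-sets $X_k$ for which some saturated chain $X_m \subset \dots \subset X_k$ avoids $\cC$. Then $\cC$ is a cutset if and only if $\cR_l(\cC)$ is empty. Since $\cR_{k+1}(\cC) = \nabla \cR_k(\cC) \setminus \cC$, Theorem~\ref{thm:kk} gives
\begin{equation} \label{eq:reach}
|\cR_m(\cC)| \ge \binom{n}{m} - w, \qquad |\cR_{k+1}(\cC)| \ge \nabla_{n,k}\bigl(|\cR_k(\cC)|\bigr) - w.
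\end{equation}
Consequently $|\cR_k(\cC)| \ge t_k$ for $m \le k \le l$, where $t_m, \dots, t_n$ are defined by
\begin{equation} \label{eq:rec}
t_m = \binom{n}{m} - w, \qquad t_{k+1} = \max\bigl\{ \nabla_{n,k}(t_k) - w, \, 0 \bigr\}.
\end{equation}
The bound $g_n(m,l) \ge W_n(m,c)$ is therefore a consequence of the next proposition.

\begin{proposition} \label{prop:survive}
Let $n$ be sufficiently large in terms of $m$, let $m \le l < n-m$, and set $w = W_n(m,l-m+1) - 1$. Then $t_k > 0$ for all $m \le k \le l$.
\end{proposition}

We begin with a bounded number of steps. For fixed $c \ge 1$ and $0 \le j \le c-1$, define the integer-valued polynomial
\[
P_j(n) = [x^m]\, (1+x)^n \frac{x - x^{c-j}}{1 - x^c}.
\]
For $j \le c-2$ it equals $\binom{n}{m-1}$ plus terms of lower degree, while $P_{c-1} = 0$. In particular, $P_j(n) \ge 0$ for large $n$.

\begin{claim} \label{claim:surplus}
Fix $c \ge 1$ and set $w = W_n(m,c) - 1$. For each $0 \le j \le c-1$ there is an integer-valued polynomial $E_j$, equal to $\binom{n}{j}$ plus terms of lower degree, such that $t_{m+j} \ge P_j(n) + E_j(n)$ for all large $n$.
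\end{claim}

\begin{proof}
We have $t_m = \binom{n}{m} - W_n(m,c) + 1 = P_0(n) + 1$, so we may take $E_0 = 1$.

Suppose the claim holds for some $j \le c-2$. Observe that
\[
W_n(m,c) + P_{j+1}(n) = [x^m]\, (1+x)^n \frac{1 - x^{c-j-1}}{1 - x^c}.
\]
Taking the forward difference in $n$ multiplies the series by $x$. So the forward difference of this polynomial is $P_j(n)$. Choose an integer-valued polynomial $F$ with $F(n+1) - F(n) = E_j(n)$. It equals $\binom{n}{j+1}$ plus terms of lower degree. The polynomial
\[
Q(n) = W_n(m,c) + P_{j+1}(n) + F(n)
\]
has degree at most $\max\{m, j+1\} \le m+j$, and its forward difference $P_j(n) + E_j(n)$ is positive for large $n$. By Lemma~\ref{lem:sum} with $k = m+j$, there is an integer $K$ such that, for large $n$,
\[
t_{m+j+1} \ge \nabla_{n,m+j}\bigl(P_j(n) + E_j(n)\bigr) - w \ge Q(n) - K - w = P_{j+1}(n) + F(n) - K + 1.
\]
Thus $E_{j+1} = F - K + 1$ has the required properties.
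\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:survive}]
Claim~\ref{claim:surplus} settles the finitely many cases with $l < 2m$. For all $l \ge 2m$ we have the same value $w = \binom{n}{m} - \binom{n}{m-1} - 1$, and hence the same sequence \eqref{eq:rec}. It remains to show that this sequence is positive up to $k = n-m-1$.

Apply Claim~\ref{claim:surplus} with $c = m+2$, which gives this value of $w$. It shows that $t_m, \dots, t_{2m+1}$ are positive and that $t_{2m+1} \ge (1-o(1))\binom{n}{m+1}$. For $k \ge 2m+1$, put
\[
N_k = \binom{n-m}{k-m}, \qquad \alpha_k = \min\{t_k/N_k, \, 1\},
\]
so that $\alpha_{2m+1} = 1 - o(1)$. If $t \le N_k$ and $k < n$, then $m$ applications of \eqref{eq:inside} followed by \eqref{eq:lym} give
\[
\nabla_{n,k}(t) = \nabla_{n-m,k-m}(t) \ge t N_{k+1}/N_k.
\]
Taking $t = \min\{t_k, N_k\}$, we deduce that $\alpha_{k+1} \ge \alpha_k - w/N_{k+1}$.

Now $N_i \ge \binom{n-m}{m+2}$ for $2m+2 \le i \le n-m-2$, and $N_{n-m-1} = \binom{n-m}{m+1}$. Since $w \le n^m$, for every $2m+1 \le k \le n-m-1$ we get
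\[
\alpha_k \ge \alpha_{2m+1} - \frac{n^{m+1}}{\binom{n-m}{m+2}} - \frac{n^m}{\binom{n-m}{m+1}} = 1 - o(1).
\]
So $t_k > 0$ throughout this range.
\end{proof}

This proves Theorem~\ref{thm:main}\ref{main_asym}.

\section{The minimum width for \texorpdfstring{$l = n-m$}{l = n-m}} \label{sec:sym}

For a family $\cF$ of subsets of $[n]$, write $\overline{\cF} = \{[n] \setminus X : X \in \cF\}$. The poset $\cB_n(m,n-m)$ is closed under complementation, which lets us build a cutset from two cutsets on a smaller ground set.

\begin{proposition} \label{prop:double}
Suppose $m \le r < n/2$. If $\cL$ and $\cL'$ are cutsets of $\cB_{n-1}(m,r)$, then $\cL \cup \overline{\cL'}$ is a cutset of $\cB_n(m,n-m)$.
\end{proposition}

\begin{proof}
Let $X_m \subset \dots \subset X_{n-m}$ be a maximal chain. If $n \notin X_r$, then $X_m, \dots, X_r$ form a maximal chain of $\cB_{n-1}(m,r)$, which meets $\cL$. Otherwise $n \in X_{n-r}$. Then the complements of $X_{n-m}, \dots, X_{n-r}$ form a maximal chain of $\cB_{n-1}(m,r)$, which meets $\cL'$.
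\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}\ref{main_sym}}{Theorem 2(ii)}}

Put $G = \binom{n-1}{m} - \binom{n-1}{m-1}$, and assume $n > 4m$. By Proposition~\ref{prop:upper}, there is a cutset $\cL$ of $\cB_{n-1}(m,2m)$ with at most $G$ sets of each size. The families $\cL$ and $\overline{\cL}$ occupy different levels. So Proposition~\ref{prop:double} gives $g_n(m,n-m) \le G$.

Conversely, let $\cC \subseteq \cB_n(m,n-m)$ have at most $w = G-1$ sets of each size. Let $t_k$ be the sequence \eqref{eq:rec} for this $w$, with $n-1$ in place of $n$. For large $n$, Proposition~\ref{prop:survive} shows that $t_k > 0$ for $m \le k \le n-m-2$. We claim that in this range
\begin{equation} \label{eq:half}
|\cR_k(\cC)| \ge \binom{n-1}{k-1} + t_k > \binom{n-1}{k-1}.
\end{equation}
For $k = m$ this holds because $\binom{n}{m} - w = \binom{n-1}{m-1} + t_m$. If it holds for some $k < n-m-2$, then \eqref{eq:reach} and \eqref{eq:beyond} give
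\[
|\cR_{k+1}(\cC)| \ge \binom{n-1}{k} + \nabla_{n-1,k}(t_k) - w = \binom{n-1}{k} + t_{k+1},
\]
where the equality uses $t_{k+1} > 0$. This proves \eqref{eq:half}.

Take $k = \lfloor n/2 \rfloor$. Applying \eqref{eq:half} to $\cC$ at level $k$ and to $\overline{\cC}$ at level $n-k$, we get
\[
|\cR_k(\cC)| + |\cR_{n-k}(\overline{\cC})| > \binom{n-1}{k-1} + \binom{n-1}{n-k-1} = \binom{n}{k}.
\]
So some $X \in \cR_k(\cC)$ has its complement in $\cR_{n-k}(\overline{\cC})$. This means that $X$ is joined both to level $m$ and to level $n-m$ by saturated chains avoiding $\cC$. Hence $\cC$ is not a cutset, and $g_n(m,n-m) \ge G$. \qed

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:sym}}{Theorem 3}}

The lower bound follows from Theorem~\ref{thm:main}\ref{main_sym}, since
\[
h_n(m,n-m) \ge g_n(m,n-m) = \binom{n}{m} - 2\binom{n-1}{m-1} \ge \binom{n}{m} - 2\binom{n}{m-1}.
\]

For the upper bound we again use Proposition~\ref{prop:double}. This time the two cutsets must be chosen so that almost all chains of the lower part can be joined to chains of the upper part.

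Let $V = \{3, \dots, n-1\}$, and let $s$ be the least integer with $s \ge m$ and $\binom{s-m+1}{m} \ge \binom{|V|}{m-1}$. Then $s = O(n^{1-1/m})$, so for large $n$ we can fix a set $S \subseteq V$ of size $s$. For $b \in \{1,2\}$ and an $m$-set $A \subseteq [n-1] \setminus \{b\}$, put
\[
\tau_b(A) = \begin{cases} A & \text{if } A \subseteq S, \\ A \cup \{b\} & \text{otherwise.} \end{cases}
\]
Let $\cL_b$ consist of all these sets $A$ and $\tau_b(A)$, together with the \emph{exceptional} sets $E \cup \{b\}$ for $E \in \binom{S}{m-1}$.

The family $\cL_b$ is a cutset of $\cB_{n-1}(m,m+1)$. To see this, take a maximal chain $X \subset Y$. If $b \notin X$, then $X \in \cL_b$. If $b \in X$ and $Y \setminus \{b\} \subseteq S$, then $X$ is exceptional. In the remaining case, $Y = \tau_b(Y \setminus \{b\}) \in \cL_b$. By Proposition~\ref{prop:double}, the family $\cC = \cL_1 \cup \overline{\cL_2}$ is a cutset of $\cB_n(m,n-m)$.

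\begin{claim} \label{claim:match}
For large $n$, there is a bijection $\sigma \colon \binom{V \cup \{2\}}{m} \to \binom{V \cup \{1\}}{m}$ such that $\tau_1(A)$ and $\tau_2(\sigma(A))$ are disjoint for every $A$.
\end{claim}

\begin{proof}
Each $E \in \binom{V}{m-1}$ is disjoint from at least $\binom{s-m+1}{m} \ge \binom{|V|}{m-1}$ members of $\binom{S}{m}$. So we can greedily choose an injection $\iota \colon \binom{V}{m-1} \to \binom{S}{m}$ with $\iota(E) \cap E = \emptyset$ for all $E$. Define
\[
\sigma(E \cup \{2\}) = \iota(E), \qquad \sigma(\iota(E)) = E \cup \{1\}.
\]
In both cases, the two sets that have to be disjoint are $E \cup \{1,2\}$ and $\iota(E)$, and they are.

The unused sets on either side form the same family $\mathcal{A}$, namely $\binom{V}{m}$ without the image of $\iota$. We have $|\mathcal{A}| = (1-o(1))\binom{n}{m}$, and each member of $\mathcal{A}$ meets only $O(n^{m-1})$ members. Join two copies of $\mathcal{A}$ by disjointness. The resulting bipartite graph has minimum degree at least $|\mathcal{A}|/2$, so it has a perfect matching by Hall's theorem. Use this matching to define $\sigma$ on $\mathcal{A}$. For disjoint $A, B \subseteq V$, the sets $\tau_1(A) \subseteq A \cup \{1\}$ and $\tau_2(B) \subseteq B \cup \{2\}$ are disjoint, as required.
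\end{proof}

By Claim~\ref{claim:match}, each $A \in \binom{V \cup \{2\}}{m}$ gives a chain
\[
A \ \subseteq \ \tau_1(A) \ \subseteq \ [n] \setminus \tau_2(\sigma(A)) \ \subseteq \ [n] \setminus \sigma(A).
\]
These $\binom{n-2}{m}$ chains cover all of $\cC$, apart from the exceptional sets of $\cL_1$ and the complements of the exceptional sets of $\cL_2$. Since $s^{m-1} = O(n^{m-2+1/m})$, we conclude that
\[
h_n(m,n-m) \le \binom{n-2}{m} + 2\binom{s}{m-1} = \binom{n}{m} - 2\binom{n}{m-1} + O\bigl(n^{m-2+1/m}\bigr).
\]
This proves Theorem~\ref{thm:sym}. \qed

\section{Concluding remarks} \label{sec:remark}

The formula in Conjecture~\ref{conj:bajnok} can be beaten by hand when $m = 2$ and $l = n-2$. Let $n \ge 7$ be odd, and fix a perfect matching on $[n-1]$. Let $\cL$ consist of the pairs in $[n-1]$ outside the matching and the triples in $[n-1]$ containing an edge of the matching. There are $(n-1)(n-3)/2$ sets of each kind, and $\cL \cup \overline{\cL}$ is a cutset by Proposition~\ref{prop:double}. The inclusion graph between any two consecutive occupied levels of this cutset is regular of positive degree, so it has a perfect matching. The width is therefore $(n-1)(n-3)/2$. For example, $h_7(2,5) \le 12$, whereas $W_7(2,4) = 14$.

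\smallskip

Two questions remain. First, we have not found the exact value of $h_n(m,n-m)$ for $m \ge 2$. Our results show that it exceeds $g_n(m,n-m)$ by $O(n^{m-2+1/m})$, and we do not claim that this exponent is best possible. Second, we made no attempt to estimate $n_0(m)$. Since Proposition~\ref{prop:upper} holds for all admissible parameters, it would be interesting to know how fast $m$ can grow with $n$ while its construction stays optimal for $l < n-m$.

\end{document}
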